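\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dN}{d_{\mathrm{NAF}}}

\title{The Exact Diversity-Multiplexing Tradeoff of the MIMO Amplify-and-Forward Cooperative Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Belfiore constructed short codes that achieve the diversity-multiplexing tradeoff (DMT) of the MIMO non-orthogonal amplify-and-forward (NAF) channel. They bounded this tradeoff from below, and asked for its exact value and for the best relay matrix. We answer both questions for any number of relays and antennas. A multiple of the identity is an optimal relay matrix, and the DMT is the lower convex envelope of an explicit finite set. With one relay and $n$ antennas at every terminal, it equals $2(n-r)^2-\lfloor[(n-2r)^+]^2/4\rfloor$ at half-integer $r$. We also determine the optimal DMT when the relays apply arbitrary space-time matrices of bounded gain, and we show that the bound on the gain cannot be dropped. Explicit codes achieve both tradeoffs.
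\end{abstract}

\section*{Notations}
The SNR is $\rho$. The symbol $\|\cdot\|$ is the Frobenius norm, $\dagger$ is conjugate transposition, and $\doteq$ is equality of exponents in $\rho$. A \emph{Gaussian} array has i.i.d.\ $\mathcal{CN}(0,1)$ entries. We write $f\lesssim g$ if $f$ is at most $g$ times a constant independent of $\rho$ and of the channel realization. For matrices this refers to the positive semidefinite order $\preceq$. Integrals without limits are over $\tau\in(0,1)$, and relations between step functions may fail at finitely many points.

\section{Introduction}
In the NAF protocol of Nabar \emph{et al.}~\cite{Nabar}, a half-duplex relay listens for half of a frame and then retransmits a linear function of what it heard, while the source transmits throughout. Azarian \emph{et al.}~\cite{Azarian} found its DMT~\cite{ZT} for single-antenna terminals. Yang and Belfiore~\cite{YB} extended the protocol to several antennas. Their main theorem is that block-diagonal codes with non-vanishing determinant (NVD) achieve the DMT of the resulting channel. For the tradeoff itself they obtained the bound
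\begin{equation}\label{eq:old}
d(r)\ge d_F(r)+d_{GH}(2r)
\end{equation}
and a version for $N$ relays. Here $d_F$ is the DMT of the direct link and $d_{GH}$ is that of the product of the two relay links. They left open the exact DMT, and whether a relay that knows its incoming channel can gain from a matrix other than a multiple of the identity.

Sreeram \emph{et al.}~\cite{SBK} improved the bound for several relays, using a general inequality for block-triangular channels. Oveis Gharan \emph{et al.}~\cite{GBK} let the relay apply a new random unitary matrix in each frame, which replaces $d_{GH}$ in \eqref{eq:old} by the DMT of the weaker relay link. To our knowledge these lower bounds are the best results available. Exact tradeoffs are known for the product channel alone~\cite{YBds} and for unrestricted, nonlinear relays~\cite{YE,KV}.

This paper makes the following contributions.
\begin{enumerate}
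\item We find the exact DMT of the MIMO NAF channel, optimized over the relay matrices, for all numbers of relays and antennas (Theorem~\ref{thm:naf}). A multiple of the identity is optimal, even among relays that also know the direct link. For one relay the answer has a closed form (Corollary~\ref{cor:one}), which can be twice the bound \eqref{eq:old}.
\item We find the optimal DMT of space-time relay matrices of bounded gain, for every listening fraction (Theorem~\ref{thm:st}). This class contains the scheme of~\cite{GBK}. When one end has at least twice as many antennas as the other, no relay, linear or not, does better on the equal-split schedule (Corollary~\ref{cor:st}).
\item We show that a relay which both varies its matrix in time and amplifies weak directions can exceed this second tradeoff (Proposition~\ref{prop:gain}).
\end{enumerate}

Section~\ref{sec:model} gives the model and Section~\ref{sec:dmt} the tradeoffs. Section~\ref{sec:codes} deals with codes, Section~\ref{sec:ex} contains examples, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

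\section{System Model and Problem Formulation}\label{sec:model}
\subsection{Channel Model}
The source has $m$ antennas, the destination has $n$, and relay $i\in\{1,\dots,N\}$ has $l_i$. Put $q=\min(m,n)$ and $\Delta=|m-n|$. The direct link $F$ ($n\times m$) and the relay links $H_i$ ($l_i\times m$) and $G_i$ ($n\times l_i$) are independent Gaussian matrices. They are constant during a codeword, known to the destination, and unknown to the source.

A codeword spans $M$ frames. Relay $i$ serves a fraction $\phi_i>0$ of them and is idle in the others; in~\cite{YB}, $\phi_i=1/N$. A frame has $T=T_1+T_2$ slots, of which the relay listens during the first $T_1$. We drop the index $i$ when one relay is considered. With a hat denoting block-diagonal repetition over the slots of a phase,
\[
y_1=\sqrt\rho\,\hat Fx_1+v_1,\qquad y_r=\sqrt\rho\,\hat Hx_1+w,\qquad y_2=\sqrt\rho\,\hat Fx_2+\hat GWy_r+v_2,
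\]
where $v_1,v_2,w$ are independent Gaussian noises. The relay matrix $W$ obeys the power constraint
\begin{equation}\label{eq:power}
\mathrm{Tr}\{W(\rho^{-1}I+\hat H\hat H^\dagger)W^\dagger\}\le lT_2 .
\end{equation}
For $T_1=T_2=1$ this is the model of~\cite{YB}, with $W=\sqrt\rho\,B$ in their notation. We omit constant power factors, which change the mutual information by a bounded amount.

Define
\[
S=H(I+\rho F^\dagger F)^{-1}H^\dagger,\qquad Q=G^\dagger(I+\rho FF^\dagger)^{-1}G,\qquad \Ical_F=\log\det(I+\rho FF^\dagger).
\]
Conditioning on $y_1$ shows that the mutual information of a frame with white Gaussian input is
\begin{equation}\label{eq:MI}
\Ical=T_1\Ical_F+\log\det\bigl(I+\rho\hat F\hat F^\dagger+\hat GW(I+\rho\hat S)W^\dagger\hat G^\dagger\bigr)-\Omega,
\end{equation}
where $\Omega=\log\det(I+\hat GWW^\dagger\hat G^\dagger)$ accounts for the forwarded noise. For $A,B\succeq0$ we have $\det(I+A)\le\det(I+A+B)\le\det(I+A)\det(I+B)$. Hence
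\begin{equation}\label{eq:sandwich}
T\Ical_F+J-\Omega\le\Ical\le T\Ical_F+J,\qquad J=\log\det(I+\rho\hat QW\hat SW^\dagger).
\end{equation}

\subsection{Two Classes of Relays}
In the \emph{NAF class}, $T_1=T_2=1$ and relay $i$ uses one matrix $W_i$ in all its frames. This matrix may be any measurable function of $\rho,F,H_1,\dots,H_N$ that satisfies \eqref{eq:power}.

In the \emph{bounded-gain class with listening fraction $t$}, the frame parameters are any fixed integers with $T_1/T=t$. The matrix $W$ may change from frame to frame and may depend on all the channels, but $\|W\|\lesssim1$.

\subsection{Diversity-Multiplexing Tradeoff}
An outage at multiplexing gain $r$ occurs if the mutual information per slot, averaged over the $M$ frames, is less than $r\log\rho$. A class has \emph{optimal DMT} $d(r)$ if some member has outage probability $\doteq\rho^{-d(r)}$ and every member has outage probability at least $\rho^{-d(r)-o(1)}$. By the outage bound of~\cite{ZT}, no code then has a larger diversity gain. We take $0<r<q$ and define the endpoint values by continuity.

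\section{The Optimal Tradeoffs}\label{sec:dmt}
\subsection{An Envelope}
Both tradeoffs come from one construction. Suppose that for each relay $i$ and all integers $a,b\ge0$ we are given a finite set $\Ocal_i(a,b)$ of pairs $(R_i,C_i)$, called \emph{options}.

\begin{definition}\label{def:env}
Choose integers $0\le y\le x\le q$ and, for each $i$, options
\[
(R_i,C_i)\in\Ocal_i(m-q+y,\;n-q+x),\qquad (R_i',C_i')\in\Ocal_i(m-q+x,\;n-q+y).
\]
These choices define a \emph{point} $(R,D)$ by
\[
R=q-\frac{x+y}2+\frac12\sum_i\phi_i(R_i+R_i'),\qquad
D=\frac{x(x+\Delta)+y(y+\Delta)}2+\frac12\sum_i(C_i+C_i').
\]
The \emph{envelope} $d(r)$ is the least mean of $D$ over convex combinations of points whose mean of $R$ is at most $r$.
\end{definition}

The envelope is convex, piecewise linear and nonincreasing. In our two applications it is positive on $[0,q)$ and vanishes at $q$.

A point describes a fade in which $FF^\dagger$ has $y$ eigenvalues of order $\rho^{-1}$ and $x-y$ of order $\rho^{-1/2}$. At a given signal level, the direct link leaves $a$ source directions unresolved and $b$ destination directions vacant. An option records how much the relay carries from the former to the latter, and the probability exponent of the event that it carries no more.

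\subsection{DMT of the MIMO NAF Channel}
For integers $a,l,b\ge0$ let
\begin{equation}\label{eq:P}
P(a,l,b)=\min_{0\le k\le\min(a,l)}\bigl[(a-k)(l-k)+kb\bigr].
\end{equation}
This is the maximum diversity order of the product channel with these dimensions~\cite{YBds}. Let $\dN$ be the envelope for the options
\begin{equation}\label{eq:opt1}
\bigl(j/2,\;P(a-j,\,l_i-j,\,b-j)\bigr),\qquad 0\le j\le\min(a,l_i,b).
\end{equation}

\begin{theorem}\label{thm:naf}
For all $m,n,N,l_i$ and $\phi_i$, the optimal DMT of the NAF class is $\dN(r)$. It is attained for all $r$ by $W_i=(1+\|H_i\|^2)^{-1/2}I$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:naf}.\end{IEEEproof}

A relay can amplify a direction only if its incoming channel is weak there, and it then amplifies its own noise too. The proof exhibits typical outage events on which this noise cancels the whole gain.

\begin{corollary}\label{cor:one}
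For one relay with $l$ antennas, $\dN$ is the piecewise-linear function through the points $(q-K/2,\,E(K))$, $K=0,1,\dots,2q$, where
\[
E(K)=\begin{cases}
\dfrac{K^2}2+\Delta K-\left\lfloor\dfrac{[(K+\Delta-l)^+]^2}4\right\rfloor,&\Delta\le l,\\[3mm]
\dfrac12\left\lceil\dfrac{K^2}2\right\rceil+\dfrac{(\Delta+l)K}2,&\Delta\ge l.
\end{cases}
\]
\end{corollary}
\begin{IEEEproof}See Appendix~\ref{app:cor}.\end{IEEEproof}

At integer $r$ this reads $\dN(r)=(m-r)(n-r)+P(m-r,l,n-r)$. In particular the relay adds diversity up to $r=q-1$, whereas the second term of \eqref{eq:old} vanishes for $r\ge q/2$.

\subsection{DMT of Space-Time Relaying}
Let $d_t$ be the envelope for the options
\begin{equation}\label{eq:opt2}
\bigl(\min\{tu,(1-t)v\},\;(a-u)(l_i-u)+(b-v)(l_i-v)\bigr),
\end{equation}
where $u$ and $v$ are integers with $0\le u\le\min(a,l_i)$ and $0\le v\le\min(b,l_i)$.

\begin{theorem}\label{thm:st}
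The optimal DMT of the bounded-gain class with listening fraction $t$ is $d_t(r)$. If $MT\ge|d_t'(0^+)|$, it is attained for all $r$ by
\[
W=(1+\|H_i\|^2)^{-1/2}\,\Theta_f/\|\Theta_f\|\quad\text{in frame } f,
\]
for almost every choice of fixed matrices $\Theta_1,\dots,\Theta_M$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:st}.\end{IEEEproof}

The idea of using a different generic matrix in each frame is from~\cite{GBK}.

\begin{corollary}\label{cor:st}
(i) If $N=1$ and $m=n\le l$, then $d_{1/2}$ is the piecewise-linear function that equals $2(n-r)^2+(l-n)(n-2r)^+$ at the multiples of $1/2$.

(ii) If $\max(m,n)\ge2\min(m,n)$, then no relaying strategy on the same schedule with $t=1/2$, linear or not, has a diversity gain above $d_{1/2}(r)$.
\end{corollary}
\begin{IEEEproof}See Appendix~\ref{app:cor}.\end{IEEEproof}

Theorems~\ref{thm:naf} and~\ref{thm:st} might suggest that amplifying weak directions never helps a linear relay. This is false.

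\begin{proposition}\label{prop:gain}
Let $N=1$, $m=n=l=2$, $T_1=T_2=1$ and $M=4$. For every sufficiently small $\delta>0$, there are unit-norm matrices $\Theta_f$, depending only on $\rho$, such that $W=\Theta_f(\rho^{-\delta}I+HH^\dagger)^{-1/2}$ has outage exponent at least $25/4+\delta/3$ at $r=1/4$. In comparison, $d_{1/2}(1/4)=25/4$.
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:gain}.\end{IEEEproof}

\section{Optimal Codes}\label{sec:codes}
The known NVD constructions turn these outage exponents into error exponents. After noise whitening, the $M$ frames form a block-diagonal channel $\Lambda$ with $M$ blocks of $mT$ inputs. The constructions of~\cite{YB} (for $T=2$) and~\cite{EK} (for any block size) give explicit codes of block-diagonal matrices $X$ with $M$ blocks of size $mT\times mT$. Each block is sent by repeating its frame $mT$ times. At multiplexing gain $r$ the codes satisfy
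\[
\|X\|\lesssim1,\qquad |\det(X-X')|^2\gtrsim\rho^{-rMT}\quad(X\ne X').
\]

\begin{theorem}\label{thm:codes}
These codes have length $mMT^2$. They achieve $\dN$ with the relays of Theorem~\ref{thm:naf}, and $d_t$ with those of Theorem~\ref{thm:st}. In particular, the code of length $4Nm$ in~\cite{YB} achieves $\dN$ for $\phi_i=1/N$, and no code or relay matrices in the NAF class do better.
\end{theorem}
\begin{IEEEproof}
We use the approximate universality argument of~\cite{TV,YB,EK}. For $Y=X-X'\neq0$,
\[
\rho^{-rMT}\det(I+\rho\Lambda^\dagger\Lambda)\lesssim\det(Y^\dagger Y+\rho Y^\dagger\Lambda^\dagger\Lambda Y)\lesssim(1+\rho\|\Lambda Y\|^2)^{mMT}.
\]
If there is no outage at $r+\varepsilon$, the left side is at least $\rho^{\varepsilon MT}$. The received minimum distance then grows as a power of $\rho$, so the conditional error probability decays faster than every power. Let $\varepsilon\to0$ and apply Theorems~\ref{thm:naf} and~\ref{thm:st}.
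\end{IEEEproof}

\section{Some Examples}\label{sec:ex}
For $m=n=l_i=1$ and $\phi_i=1/N$, the vertices of $\dN$ are $(0,N+1)$, $(1/2,1/2)$ and $(1,0)$, in agreement with~\cite{Azarian}. The table compares the exact tradeoffs with the earlier bounds for one relay.

\begin{center}
\begin{tabular}{l|cccc|cccccc}
&\multicolumn{4}{c|}{$m=n=l=2$}&\multicolumn{6}{c}{$m=n=l=3$}\\
$r$&0&0.5&1&1.5&0&0.5&1&1.5&2&2.5\\\hline
Bound of \cite{YB}&7&3.5&1&0.5&16&9.5&5&2.5&1&0.5\\
$\dN$&7&4.5&2&0.5&16&11.5&8&4.5&2&0.5\\\hline
Bound of \cite{GBK}&8&3.5&1&0.5&18&10.5&5&2.5&1&0.5\\
$d_{1/2}$&8&4.5&2&0.5&18&12.5&8&4.5&2&0.5
\end{tabular}
\end{center}

With two equally used relays and two antennas everywhere, $\dN$ has vertices $(0,10)$, $(1,2)$, $(3/2,1/2)$ and $(2,0)$. Thus $\dN(1/2)=6$, where the bound of~\cite{YB} gives $4.5$.

\section{Conclusion and Future Work}\label{sec:concl}
We have determined the DMT of the MIMO NAF channel, an optimal relay matrix for it, and the DMT of space-time relaying with bounded gain. Two questions remain. One is the optimal DMT when the relay matrix may both vary in time and have unbounded gain; Proposition~\ref{prop:gain} shows only that it can exceed $d_{1/2}$. The other is the least code length that achieves these tradeoffs, since we have not shortened the codes of~\cite{YB}.

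\appendices
\section{Preliminaries to the Proofs}
\subsection{Exponents and Profiles}
The \emph{exponents} of a matrix $\Sigma\succeq0$ are the numbers $\min\{1,(-\log_\rho\sigma)^+\}$, where $\sigma$ runs over its eigenvalues. Let $\nu_\Sigma(\tau)$ count the exponents below $\tau$. Then $\log\det(I+\rho\Sigma)\ge\log\rho\int\nu_\Sigma$.

Let $\alpha_1\ge\dots\ge\alpha_q$ be the exponents of the $q$ largest eigenvalues of $FF^\dagger$, and put $x(\tau)=\#\{k:\alpha_k>\tau\}$ and
\begin{equation}\label{eq:ab}
a(\tau)=m-q+x(1-\tau),\qquad b(\tau)=n-q+x(\tau).
\end{equation}
Thus $\nu_{FF^\dagger}=q-x=n-b$. Let $\mu_1,\dots,\mu_m$ be the \emph{levels} $1-\alpha_k$, completed with zeros, so that $a(\tau)=\#\{p:\mu_p<\tau\}$. Let $h_p$ be the image under $H$ of the corresponding right singular vector of $F$, and put
\[
\tilde S=\sum_p\rho^{-\mu_p}h_ph_p^\dagger .
\]
Given $F$, the $h_p$ are independent and Gaussian. Define $\tilde Q$ in the same way from $G^\dagger$ and the left singular vectors. It has $b(1-\tau)$ levels below $\tau$.

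Let $\Ecal$ be the event that all the Gaussian matrices in use have norm at most $\log\rho$. The probability of its complement decays faster than every power of $\rho$. On $\Ecal$ we have $\rho^{-o(1)}\tilde S\preceq S\preceq\tilde S$, and likewise for $Q$.

A \emph{profile} is a step function $x(\tau)\in\{0,\dots,q\}$ together with piecewise constant options $(R_i(\tau),C_i(\tau))\in\Ocal_i(a(\tau),b(\tau))$, with $a,b$ given by \eqref{eq:ab}. Its rate and cost are
\[
\mathrm{rate}=\int\Bigl(q-x+\sum_i\phi_iR_i\Bigr),\qquad \mathrm{cost}=\int\Bigl(x(x+\Delta)+\sum_iC_i\Bigr).
\]
Pairing $\tau$ with $1-\tau$ shows that the pairs $(\mathrm{rate},\mathrm{cost})$ are exactly the convex combinations of the points of Definition~\ref{def:env}. Hence every profile satisfies
\begin{equation}\label{eq:env}
\mathrm{cost}\ge d(\mathrm{rate}).
\end{equation}

Conversely, prescribe $1\ge\alpha_1\ge\dots\ge\alpha_q\ge0$. The $q$ nonzero eigenvalues of $FF^\dagger$ have density proportional to $\prod_k\sigma_k^\Delta e^{-\sigma_k}\prod_{k<k'}(\sigma_k-\sigma_{k'})^2$. As in~\cite{ZT}, it follows that
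\begin{equation}\label{eq:Fevent}
\Pr\bigl\{2^k\le\rho^{\alpha_k}\sigma_k\le\tfrac32\,2^k\text{ for all }k\bigr\}\gtrsim\rho^{-\sum_k(2k-1+\Delta)\alpha_k}=\rho^{-\int x(x+\Delta)}.
\end{equation}
On this event we define $\tilde S,\tilde Q$ with the prescribed $\alpha_k$. Then $S\preceq\tilde S$, $Q\preceq\tilde Q$ and $\Ical_F\le\log\rho\int(q-x)+O(1)$.

\subsection{An Upper Bound on the Probability of a Fade}
\begin{lemma}\label{lem:upper}
Let $\Sigma\succeq0$ be a fixed $l\times l$ matrix and $z_1,\dots,z_m\in\mathbb C^l$ be Gaussian. Let $\mu_p\in[0,1]$, $a(\tau)=\#\{p:\mu_p<\tau\}$ and $\Sigma'=\Sigma+\sum_p\rho^{-\mu_p}z_pz_p^\dagger$. Put
\[
\Ccal=\int(l-\nu_{\Sigma'})\,(a-\nu_{\Sigma'}+\nu_\Sigma)^+ .
\]
For $0<\theta<1$, $\EE\rho^{\theta\Ccal}$ is bounded by a constant depending only on $\theta,l,m$.
\end{lemma}
\begin{IEEEproof}
First consider one update, $\Sigma'=\Sigma+\rho^{-\mu}zz^\dagger$. Let $\lambda_k$ be the exponents of $\Sigma$, and $z^{(k)}$ the coordinates of $z$ in its eigenbasis. Put $A=\{\tau>\mu:\nu_{\Sigma'}(\tau)=\nu_\Sigma(\tau)\}$. Then $\Ccal=\int_A(l-\nu_\Sigma)=\sum_k\xi_k$, where $\xi_k$ is the length of $A\cap(0,\lambda_k)$.

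Let $\zeta(w)$ be the number of eigenvalues of $\Sigma'$ above $w$ minus that of $\Sigma$. By interlacing $\zeta\in\{0,1\}$, and by taking traces $\int_0^\infty\zeta=\rho^{-\mu}\|z\|^2$. Suppose $\lambda_k>\mu$ and put $\sigma=\rho^{-\lambda_k}$, which is at least the corresponding eigenvalue of $\Sigma$. Then
\[
\frac{\rho^{-\mu}|z^{(k)}|^2}{2\sigma}\le1+\rho^{-\mu}z^\dagger(\Sigma+\sigma I)^{-1}z=\frac{\det(\Sigma'+\sigma I)}{\det(\Sigma+\sigma I)}=\exp\int_0^\infty\frac{\zeta(w)\,dw}{w+\sigma}.
\]
The ranges $w<\sigma$, $\sigma<w<\rho^{-\mu}$ and $w>\rho^{-\mu}$ contribute at most $\ln2$, $(\lambda_k-\mu-\xi_k)\ln\rho$ and $\ln(1+\|z\|^2)$ to the integral. Therefore
\[
\rho^{\xi_k}\le4(1+\|z\|^2)/|z^{(k)}|^2 .
\]
This also holds if $\lambda_k\le\mu$, since then $\xi_k=0$. The product of the right sides over $k$ has a finite moment of order $\theta$, which settles the case of one update.

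In general, add the terms one at a time. At a given $\tau$, there are $a(\tau)$ updates of level below $\tau$, and at most $\nu_{\Sigma'}(\tau)-\nu_\Sigma(\tau)$ of them raise the count. Each of the others contributes at least $l-\nu_{\Sigma'}(\tau)$ to the integrand of its own update. So $\Ccal$ is at most the sum of the one-update quantities, and successive conditioning finishes the proof.
\end{IEEEproof}

\subsection{Two Lower Bounds}
In the next two lemmas, $0\le\beta_1\le\dots\le\beta_l\le1$ and $u(\tau)=\#\{k:\beta_k<\tau\}$.

\begin{lemma}\label{lem:H}
Let $h_1,\dots,h_m\in\mathbb C^l$ be Gaussian, let $\mu_p$ and $a$ be as in Lemma~\ref{lem:upper}, and assume $u\le a$. Suppose some indices $k$ with $\beta_k<1$ are \emph{matched} to distinct indices $\pi(k)$ with $\mu_{\pi(k)}=\beta_k$. With probability $\gtrsim\rho^{-\int(a-u)(l-u)}$ there are vectors $f_1,\dots,f_l$ of norm $\lesssim1$ such that $f_k=h_{\pi(k)}$ for matched $k$ and
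\[
\rho^{-1}I+\sum_p\rho^{-\mu_p}h_ph_p^\dagger\lesssim\sum_k\rho^{-\beta_k}f_kf_k^\dagger .
\]
\end{lemma}
\begin{IEEEproof}
Matched pairs contribute equally to $u$ and $a$. So $\pi$ extends greedily to an injection on $\{k:\beta_k<1\}$ with $\mu_{\pi(k)}\le\beta_k$. Apply Gram--Schmidt to $h_{\pi(1)},h_{\pi(2)},\dots$, and complete the result to an orthonormal basis $e_1,\dots,e_l$ depending only on these vectors. The coordinates $X_{kp}=e_k^\dagger h_p$ are independent. We have $X_{k'\pi(k)}=0$ for $k'>k$, the variable $|X_{k\pi(k)}|^2$ is Gamma with shape $l-k+1$, and the other coordinates are Gaussian.

Require $|X_{kp}|^2\le\rho^{-(\beta_k-\mu_p)^+}$ for all $k,p$, and require each $|X_{k\pi(k)}|^2$ to be at least half of its bound. This has probability $\gtrsim\rho^{-\Gamma}$, where
\[
\Gamma=\sum_{k,p}(\beta_k-\mu_p)^+-\sum_{k<k'}(\beta_{k'}-\beta_k)=\int a(l-u)-\int u(l-u).
\]
On this event the claimed matrix inequality holds with $e_k$ in place of $f_k$. Put $f_k=h_{\pi(k)}$ for matched $k$, and $f_k=e_k$ otherwise. The change of basis is triangular, with entries of modulus at most $1$ and diagonal entries of modulus at least $2^{-1/2}$. Thus $e_k$ is a combination of $f_1,\dots,f_k$ with bounded coefficients. Since the $\beta_k$ are nondecreasing, the inequality follows.
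\end{IEEEproof}

\begin{lemma}\label{lem:G}
Let $\Sigma_0$ be an $n\times n$ Hermitian matrix with eigenvalues in $[\rho^{-1},1]$, and put $b=n-\nu_{\Sigma_0}$. Let $j$ be an integer step function with $0\le j\le\min(u,b)$ such that $\bar b=b-j$ is nonincreasing. Let $\Kcal\subseteq\{1,\dots,l\}$ satisfy $|\Kcal|\le n$ and $\#\{k\in\Kcal:\beta_k<\tau\}\le n-\bar b(\tau)$. If $g_1,\dots,g_l\in\mathbb C^n$ are Gaussian, then with probability $\gtrsim\rho^{-\int(u-j)\bar b}$,
\begin{equation}\label{eq:Gevent}
\det\Bigl(\rho\Sigma_0+\sum_k\rho^{1-\beta_k}g_kg_k^\dagger\Bigr)\lesssim\rho^{\int(n-\bar b)}
\quad\text{and}\quad\Bigl\|\bigwedge_{k\in\Kcal}g_k\Bigr\|\gtrsim1 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $\nu_k=n-b+\min(k,j)=\min(n-b+k,\,n-\bar b)$, a nondecreasing function of $\tau$. We expose the $g_k$ in order and construct $\Sigma_k$, with eigenvalues in $[\rho^{-1},1]$ and $\nu_{\Sigma_k}=\nu_k$, such that $\Sigma_{k-1}+\rho^{-\beta_k}g_kg_k^\dagger\lesssim\Sigma_k$. As $\nu_l=n-\bar b$, this gives the determinant bound.

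Fix $k$ and write $\beta=\beta_k$. Let $\lambda_1\le\dots\le\lambda_n$ and $\lambda_1'\le\dots\le\lambda_n'$ be the exponents counted by $\nu_{k-1}$ and $\nu_k$. Put $\lambda_0=0$ and $p_0=\#\{p\ge1:\lambda_p\le\beta\}$. The difference $\nu_k-\nu_{k-1}$ lies in $\{0,1\}$ and vanishes for $\tau<\beta$. Hence $\lambda_p'=\lambda_p$ for $p\le p_0$, and $\max(\beta,\lambda_{p-1})\le\lambda_p'\le\lambda_p$ for $p>p_0$.

Let $A=\{\tau>\beta:j(\tau)<k\}$, and let $\xi_p$ be the length of $A\cap(0,\lambda_p)$. Then $\xi_p=0$ for $p\le p_0$, and
\begin{equation}\label{eq:xi}
\xi_p-\xi_{p-1}=\lambda_p'-\max(\beta,\lambda_{p-1})\qquad(p>p_0).
\end{equation}
Write $g_k=\sum_pz_pe_p$ in an eigenbasis of $\Sigma_{k-1}$, and require $\frac12\le\rho^{\xi_p}|z_p|^2\le1$ for all $p$. The probability exponent is $\sum_p\xi_p=\int_A(n-\nu_{k-1})=\int_A\bar b$. Summed over $k$, this is $\int(u-j)\bar b$.

Define vectors of norm at most $\sqrt n$ by $w_p=e_p$ for $p\le p_0$, and $w_p=\rho^{\xi_p/2}\sum_{p'\ge p}z_{p'}e_{p'}$ for $p>p_0$. Omitting terms of index $n+1$, we have
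\[
g_k=\sum_{p\le p_0}z_pw_p+\rho^{-\xi_{p_0+1}/2}w_{p_0+1},\qquad
z_pe_p=\rho^{-\xi_p/2}w_p-\rho^{-\xi_{p+1}/2}w_{p+1}\quad(p>p_0).
\]
By \eqref{eq:xi}, the vectors $\rho^{-\beta/2}g_k$ and $\rho^{-\lambda_p/2}e_p$ are therefore combinations of the $\rho^{-\lambda_p'/2}w_p$ with bounded coefficients. So
\[
\Sigma_{k-1}+\rho^{-\beta}g_kg_k^\dagger\lesssim\sum_p\rho^{-\lambda_p'}w_pw_p^\dagger .
\]
By Weyl's inequality, the $p$th largest eigenvalue of the right side is $\lesssim\rho^{-\lambda_p'}$. Take for $\Sigma_k$ the matrix with the same eigenvectors and with eigenvalues $\rho^{-\lambda_p'}$.

Finally let $k\in\Kcal$. We have $\xi_p=0$ whenever $\lambda_p'\le\beta$. The number of such $p$ is $n$ if $\beta=1$, and otherwise it is $\nu_k(\beta^+)\ge\min(k,\,n-\bar b(\beta^+))$. In both cases it exceeds the number of earlier indices in $\Kcal$. So the span of these $e_p$ contains a unit vector $w$ orthogonal to the earlier $g_{k'}$ with $k'\in\Kcal$. One coordinate of $w$ has modulus at least $n^{-1/2}$, and the corresponding $z_p$ has a bounded conditional density. Thus $|w^\dagger g_k|\gtrsim1$ with conditional probability at least $1/2$. Imposing this for each $k\in\Kcal$ gives the second bound in \eqref{eq:Gevent}.
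\end{IEEEproof}

\subsection{Properties of $P$}
We minimize the quadratic in \eqref{eq:P}. If the largest of $A,L,B$ is at least the sum of the other two minus one, then $P(A,L,B)$ is the product of those two. If the three numbers satisfy the triangle inequalities, then
\[
4P(A,L,B)=2(AL+AB+LB)-A^2-L^2-B^2+\epsilon,
\]
where $\epsilon\in\{0,1\}$ is the parity of $A+L+B$. Consequently $P$ is symmetric, and
\begin{equation}\label{eq:Plow}
P(A,L,B)\ge AB-\bigl\lfloor[(A+B-L)^+]^2/4\bigr\rfloor,\quad\text{with equality if }|A-B|\le L+1 .
\end{equation}
The same formulas show that, for $A,L,B\ge1$, the difference $P(A,L,B)-P(A-1,L-1,B-1)$ equals
\[
c(A,L,B)=\min\bigl\{A+L-1,\;A+B-1,\;L+B-1,\;\lfloor(A+L+B-1)/2\rfloor\bigr\}.
\]
Put $c_k=c(a-k+1,l-k+1,b-k+1)$ for $1\le k\le\min(a,l,b)$. These integers decrease strictly with $k$, and $P(a-j,l-j,b-j)=\sum_{k>j}c_k$.

\begin{lemma}\label{lem:comb}
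Fix $l$. (i) For integers $a,b,\omega\ge0$ define
\[
j=\#\{k:c_k>\omega\},\qquad\bar b=b-j,\qquad u=\min\bigl\{a,\,l,\,\max\{j,\lfloor(a+l-\bar b)/2\rfloor\}\bigr\}.
\]
Then $P(a-j,l-j,b-j)=(a-u)(l-u)+(u-j)\bar b$. None of $u$, $-\bar b$ and $a-u-\bar b$ decreases when $a$ is raised, or when $b$ or $\omega$ is lowered.

(ii) For real $s\ge0$, the function $\psi(a,b)=\min_{0\le j\le\min(a,l,b)}[P(a-j,l-j,b-j)+sj]$ is supermodular:
\[
\psi(a+1,b+1)+\psi(a,b)\ge\psi(a+1,b)+\psi(a,b+1).
\]
\end{lemma}
\begin{IEEEproof}
(i) The identity holds because $k=u-j$ minimizes the quadratic in \eqref{eq:P}. Since $c$ is nondecreasing in each argument, raising $a$ or $b$ by one raises $j$ by $0$ or $1$. So does lowering $\omega$ by one. Put $z=a+l-\bar b$, and consider the three unit steps.
\begin{itemize}
\item If $a$ rises, then $\bar b$ falls by $0$ or $1$, and $z$ rises by $1$ or $2$. So $u$ rises by $0$ or $1$.
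\item If $\omega$ falls and $j$ changes, or if $b$ falls and $j$ does not change, then $\bar b$ falls by $1$ and $z$ rises by $1$. So $u$ rises by $0$ or $1$.
\item If $b$ and $j$ both fall, then $\bar b$ and $z$ are unchanged. So is $u$, provided that $z\ge2j$ before the step. Suppose instead that $z<2j$. Then $(A,L,B)=(a-j+1,l-j+1,b-j+1)$ satisfies $B\ge A+L$. Hence $c(A,L,B-1)=A+L-1=c(A,L,B)>\omega$, and $j$ would not fall.
\end{itemize}
In each case the three quantities move as claimed.

(ii) We use the standard exchange argument for minima over a lattice~\cite{Topkis}. Define
\[
(\mathcal T_l\chi)(a,b)=\min_{0\le u\le\min(a,l)}[(a-u)(l-u)+\chi(u,b)].
\]
This operation preserves supermodularity. Indeed, let $u_0$ and $u_1$ be minimizers at $(a,b)$ and $(a+1,b+1)$. Use $\max(u_0,u_1)$ at $(a+1,b)$ and $\min(u_0,u_1)$ at $(a,b+1)$. If $u_0\le u_1$, the sum of the two values does not increase, by supermodularity of $\chi$. Otherwise it falls by $u_0-u_1$.

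Now $\psi=\mathcal T_l\chi_s$, where
\[
\chi_s(u,b)=\min_{0\le j\le\min(u,b)}[(u-j)(b-j)+sj]=\sum_{k=1}^{\min(u,b)}\min(s,\,u+b+1-2k).
\]
For integer $s$ we have $\chi_s(u,b)=P(u,b,s)=P(u,s,b)$. This is $\mathcal T_s$ applied to the product $kb$, so it is supermodular. Between consecutive integers, $\chi_s$ is linear in $s$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:naf}}\label{app:naf}
\subsection{Achievability}
Let $W_i=(1+\|H_i\|^2)^{-1/2}I$. For one relay, let $\beta_k$ and $e_k$ be the exponents and eigenvectors of $\tilde S$. Put
\[
u=\nu_{\tilde S},\qquad \Sigma'=FF^\dagger+\sum_{\beta_k<1}\rho^{-\beta_k}(Ge_k)(Ge_k)^\dagger,\qquad j=\nu_{\Sigma'}-(n-b).
\]
Then $0\le j\le b$. On $\Ecal$, equation \eqref{eq:MI} gives $\Ical\ge\log\rho\int(2(q-x)+j)-o(\log\rho)$.

Apply Lemma~\ref{lem:upper} to $FF^\dagger$, then to each $\tilde S$ given $F$, and then to each $\Sigma'$ given $F$ and the $H_i$. We obtain $\EE\rho^{\theta\Ccal}\lesssim1$ for
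\[
\Ccal=\int\Bigl(x(x+\Delta)+\sum_i\bigl[(l_i-u_i)(a-u_i)^++(b-j_i)(u_i-j_i)^+\bigr]\Bigr).
\]
Replace $u_i$ by $\min(u_i,a)$ and then $j_i$ by $\min(j_i,u_i)$. This increases neither $\Ccal$ nor $j_i$. By \eqref{eq:P}, the $i$th bracket is now at least $P(a-j_i,l_i-j_i,b-j_i)$.

So $x$ and the $j_i$ form a profile of cost at most $\Ccal$. On $\Ecal$, an outage forces its rate to be at most $r+o(1)$, and \eqref{eq:env} gives $\Ccal\ge\dN(r)-o(1)$. By Markov's inequality, the outage exponent is at least $\theta\dN(r)$ for every $\theta<1$.

\subsection{A Monotone Optimal Profile}
We claim that for $0<r<q$ there is a profile of rate $r$ and cost $\dN(r)$ with the following properties. The function $x$ is nonincreasing, and each $j_i$ is given by Lemma~\ref{lem:comb}(i) with a nonincreasing threshold $\omega_i(\tau)$.

Let $-s<0$ be a subgradient of $\dN$ at $r$. Every point satisfies $D+sR\ge\dN(r)+sr$. Equality holds for some points $V,V'$ with $R(V)\le r\le R(V')$.

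Let $\psi_i$ be the function of Lemma~\ref{lem:comb}(ii) with parameters $l_i$ and $s_i=s\phi_i/2$. For $1\ge\alpha_1\ge\dots\ge\alpha_q\ge0$, the least value of $\mathrm{cost}+s\cdot\mathrm{rate}$ over the profiles with $x(\tau)=\#\{k:\alpha_k>\tau\}$ is
\[
L(\alpha)=\sum_k(2k-1+\Delta)\alpha_k+s\sum_k(1-\alpha_k)+\sum_i\int\psi_i(a,b).
\]
The function $L$ is convex. To see this, note that $\psi_i$ is supermodular and vanishes if $ab=0$. So $\psi_i(a,b)=\sum_{k\le a,\,k'\le b}w_{kk'}$ with $w_{kk'}\ge0$, and
\[
\int\psi_i(a,b)=\sum_{k,k'}w_{kk'}\,(\alpha^{\mathrm s}_k+\alpha^{\mathrm d}_{k'}-1)^+ ,
\]
where $\alpha^{\mathrm s}$ and $\alpha^{\mathrm d}$ are $\alpha$ preceded by $m-q$ and $n-q$ ones.

By \eqref{eq:env}, $L\ge\dN(r)+sr$. Equality holds at the vector $\alpha_V$ that consists of $y$ ones, $x-y$ halves and $q-x$ zeros, where $(x,y)$ belongs to $V$. It also holds at $\alpha_{V'}$, and so, by convexity, on the segment between them.

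The smallest and largest minimizers $j$ in $\psi_i$ are given by the thresholds $\omega=\lfloor s_i\rfloor$ and $\omega=\lceil s_i\rceil-1$. For $\alpha$ on the segment and $\tau_0\in[0,1]$, use the first threshold for $\tau<\tau_0$ and the second for $\tau>\tau_0$. Each resulting profile has $\mathrm{cost}+s\cdot\mathrm{rate}=\dN(r)+sr$. Its rate is continuous in $(\alpha,\tau_0)$, at most $R(V)$ at $(\alpha_V,1)$, and at least $R(V')$ at $(\alpha_{V'},0)$. Some choice therefore has rate $r$, which proves the claim.

\subsection{Converse for Arbitrary Relay Matrices}
Take the profile just constructed for some $r'\in(0,r)$, and condition on an $F$ in the event \eqref{eq:Fevent}. For each relay, Lemma~\ref{lem:comb}(i) supplies step functions $u,j,\bar b$ such that $u$, $-\bar b$ and $a-u-\bar b$ are nondecreasing in $\tau$. Define the $\beta_k$ by $u(\tau)=\#\{k:\beta_k<\tau\}$.

\emph{Step 1: the incoming link.} At each level in $[0,1)$, match as many indices $k$ as possible to indices $p$ with $\mu_p=\beta_k$. All $k$ of level $0$ are matched, because $u\le a$. At a positive level, the number left unmatched is the excess, if any, of the jump of $u$ over that of $a$. By the monotonicity above, this is at most the drop of $\bar b$. Hence
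\begin{equation}\label{eq:unm}
\#\{k\text{ unmatched}:\beta_k<\tau\}\le n-\bar b(\tau).
\end{equation}
Condition on every $H_i$ lying in the event of Lemma~\ref{lem:H}. The relay matrices are now fixed, and the $G_i$ are still independent and Gaussian. For matched $k$, the vector $f_k$ is $H$ times a unit vector, so \eqref{eq:power} gives $\|Wf_k\|\le\sqrt l$.

\emph{Step 2: the effect of $W$.} Apply the QR factorization with column pivoting~\cite{GVL} to the vectors $\rho^{-\beta_k/2}Wf_k$. It yields an orthonormal basis $e_k'$ and a matrix $U$, triangular after a reordering of the indices, such that
\[
\rho^{-\beta_k/2}Wf_k=\sum_{k'}U_{k'k}e'_{k'},\qquad|U_{k'k}|\le|U_{k'k'}|.
\]
Put $\kappa_k=\rho^{\beta_k/2}|U_{kk}|\le\|Wf_k\|$ and $g_k=Ge_k'$. The $g_k$ are independent and Gaussian, and Lemma~\ref{lem:H} gives
\[
GW(I+\rho S)W^\dagger G^\dagger\lesssim\sum_k\rho^{1-\beta_k}\kappa_k^2\,g_kg_k^\dagger .
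\]
Among all sets of at most $n$ unmatched indices, including the empty set, let $\Kcal$ maximize $\Pi=\prod_{k\in\Kcal}\kappa_k^2$. By the Cauchy--Binet formula,
\[
\det\Bigl(I+\rho FF^\dagger+\sum_k\rho^{1-\beta_k}\kappa_k^2g_kg_k^\dagger\Bigr)
\]
is a multi-affine polynomial in the $\kappa_k^2$, of degree at most $n$, with nonnegative coefficients. Since $\kappa_k\le\sqrt l$ for matched $k$, it follows that
\begin{equation}\label{eq:num}
\det\bigl(I+\rho FF^\dagger+GW(I+\rho S)W^\dagger G^\dagger\bigr)\lesssim\Pi\cdot\det\Bigl(I+\rho FF^\dagger+\sum_k\rho^{1-\beta_k}g_kg_k^\dagger\Bigr).
\end{equation}

\emph{Step 3: the outgoing link.} We have $\rho^{-1}I+FF^\dagger\lesssim\Sigma_0$ for a matrix $\Sigma_0$ whose eigenvalues are the $\rho^{-\alpha_k}$ and $n-q$ copies of $\rho^{-1}$. By \eqref{eq:unm}, Lemma~\ref{lem:G} applies to $\Sigma_0$ and $\Kcal$. On the event \eqref{eq:Gevent}, the right side of \eqref{eq:num} is $\lesssim\Pi\rho^{\int(q-x+j)}$.

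It remains to cancel $\Pi$ against the forwarded noise. Since the $f_k$ are bounded,
\[
\det(I+GWW^\dagger G^\dagger)\gtrsim\Bigl\|\bigwedge_{k\in\Kcal}GWf_k\Bigr\|^2 .
\]
Expand this exterior product in exterior products of the $g_k$. By triangularity, the coefficient of $\bigwedge_{k\in\Kcal}g_k$ has modulus $\Pi^{1/2}$. Now replace each $g_k$ by $\varepsilon_kg_k$ with $\varepsilon_k=\pm1$, multiply by $\prod_{k\in\Kcal}\varepsilon_k$, and average over all signs. Only that one term survives. So for at least one of the $2^l$ sign patterns,
\[
\Bigl\|\bigwedge_{k\in\Kcal}GWf_k\Bigr\|^2\ge\Pi\,\Bigl\|\bigwedge_{k\in\Kcal}g_k\Bigr\|^2\gtrsim\Pi .
\]
Both the law of the $g_k$ and the event \eqref{eq:Gevent} are invariant under sign changes. We can therefore impose this last bound as well, losing at most a factor $2^{l}$ in probability. Then \eqref{eq:MI} gives
\[
\Ical\le\log\rho\int\bigl(2(q-x)+j\bigr)+O(1).
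\]

\emph{Step 4: conclusion.} The events for $H_i$ and $G_i$ have total exponent
\[
\int\bigl[(a-u_i)(l_i-u_i)+(u_i-j_i)\bar b_i\bigr]=\int P(a-j_i,l_i-j_i,b-j_i).
\]
Together with \eqref{eq:Fevent}, this shows that the mutual information per slot is at most $r'\log\rho+O(1)$ with probability $\gtrsim\rho^{-\dN(r')}$. The constants do not depend on the relay matrices. Letting $r'\uparrow r$ completes the proof.

\section{Proof of Theorem~\ref{thm:st}}\label{app:st}
\subsection{Achievability}
First let the $\Theta_f$ be independent Gaussian matrices. For each relay put $u(\tau)=\nu_{\tilde S}(\tau)$ and $v(\tau)=\nu_{\tilde Q}(1-\tau)$. By Lemma~\ref{lem:upper}, $\EE\rho^{\theta\Ccal}\lesssim1$ for
\[
\Ccal=\int\Bigl(x(x+\Delta)+\sum_i\bigl[(l_i-u_i)(a-u_i)^++(l_i-v_i)(b-v_i)^+\bigr]\Bigr).
\]
This is the cost of the profile given by $\min(u_i,a)$ and $\min(v_i,b)$.

Let $\hat\beta_k$ and $\hat\gamma_k$ be the exponents of $I_{T_1}\otimes\tilde S$ and $I_{T_2}\otimes\tilde Q$, in increasing order. Then
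\begin{equation}\label{eq:pair}
\sum_k(1-\hat\beta_k-\hat\gamma_k)^+=\int\min(T_1u,T_2v).
\end{equation}
Let $h$ be the number of positive terms in this sum. Let $\Theta_f'$ be the leading $h\times h$ block of $\Theta_f$ in the two eigenbases, and put $Z_f=(-\log_\rho|\det\Theta_f'|^2)^+$. Keeping this one minor in the Cauchy--Binet expansion of $J$ gives, on $\Ecal$,
\[
J\ge\Bigl(\int\min(T_1u,T_2v)-Z_f-o(1)\Bigr)\log\rho .
\]
Given the channels, the $\Theta_f'$ are independent and Gaussian. So $|\det\Theta_f'|^2$ is a product of independent Gamma variables of shapes $1,\dots,h$. With $Z=\sum_fZ_f$, it follows that $\EE\rho^{\theta(\Ccal+Z)}\lesssim1$.

On $\Ecal$ we have $\Omega=o(\log\rho)$. By \eqref{eq:sandwich}, an outage then forces the rate of the profile to be at most $r+Z/(MT)+o(1)$. Since $MT\ge|d_t'(0^+)|$,
\[
\Ccal+Z\ge d_t\bigl(r+Z/(MT)\bigr)+Z-o(1)\ge d_t(r)-o(1).
\]
Markov's inequality bounds the outage probability, averaged over the $\Theta_f$, by $\rho^{-d_t(r)+o(1)}$.

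For rational $r$ and $\varepsilon>0$, apply Markov's inequality again and use the Borel--Cantelli lemma along $\rho=2^k$. Almost every fixed choice of the $\Theta_f$ then has outage probability at most $\rho^{-d_t(r)+\varepsilon}$ for large $k$. The mutual information increases with $\rho$ and $d_t$ is continuous, so the exponent holds for all $\rho$ and $r$.

\subsection{Converse}
Take a profile of rate at most $r'\in(0,r)$ and cost $d_t(r')$. Replace $x$ and each $v_i$ by their nonincreasing rearrangements, and each $u_i$ by its nondecreasing rearrangement. Then $a$ and $b$ are also rearranged, and $u_i\le a$ and $v_i\le b$ remain true. By the Hardy--Littlewood inequality, $\int au_i$ and $\int bv_i$ do not decrease, so the cost does not increase. The rate does not increase either, because the level sets $\{tu_i>w\}$ and $\{(1-t)v_i>w\}$ now overlap as little as possible.

Impose \eqref{eq:Fevent}, and apply Lemma~\ref{lem:H}, with no matched indices, to each $\tilde S$ and $\tilde Q$. These events have joint probability $\gtrsim\rho^{-d_t(r')}$. On them, Weyl's inequality shows that the $k$th largest eigenvalues of $\hat S$ and $\hat Q$ are $\lesssim\rho^{-\hat\beta_k}$ and $\lesssim\rho^{-\hat\gamma_k}$, where the exponents are now those prescribed by $u$ and $v$.

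Horn's inequality for the singular values of a product~\cite[Sec.~3.3]{HJ} gives
\begin{equation}\label{eq:horn}
\log\det(I+AWBW^\dagger)\le\sum_k\log\bigl(1+\|W\|^2\sigma_k(A)\sigma_k(B)\bigr)
\end{equation}
for $A,B\succeq0$, with eigenvalues $\sigma_k$ in decreasing order. By \eqref{eq:pair}, we get $J\le\log\rho\int\min(T_1u,T_2v)+O(1)$ for every $W$ of bounded norm. By \eqref{eq:sandwich}, the mutual information per slot is at most $r'\log\rho+O(1)$. Let $r'\uparrow r$.

\section{Proofs of Corollaries~\ref{cor:one} and~\ref{cor:st}}\label{app:cor}
\subsection{Proof of Corollary~\ref{cor:one}}
By symmetry of $P$, we may assume $m\ge n$. The increment $E(K)-E(K-1)$ is $K-\frac12+\Delta-\lfloor(K+\Delta-l)^+/2\rfloor$ in the first case and $\lceil K/2\rceil+(\Delta+l-1)/2$ in the second. So the linear interpolation of $E$ is increasing and convex.

For $x,y\ge0$ in either order and $0\le j\le\min(y+\Delta,l,x)$, put $K=x+y-j$ and
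\[
\Phi(x,y,j)=\tfrac12[x(x+\Delta)+y(y+\Delta)]+P(y+\Delta-j,\;l-j,\;x-j).
\]
If $\Delta\le l$, inequality \eqref{eq:Plow} and expansion give
\[
\Phi\ge E(K)+\tfrac12\Delta(x-y)+\tfrac12j^2 .
\]
If $\Delta\ge l$, apply \eqref{eq:Plow} with the first two arguments exchanged. The $P$ term is then at least $(l-j)(x-j)-\lfloor(x-j-y)^2/4\rfloor$, and expansion gives
\[
\Phi\ge E(K)+\tfrac12l(x-y)+\tfrac12j^2+\tfrac12(\Delta-l)j .
\]
Equality holds in both cases if $j=0$ and $|x-y|\le1$.

A point has $D=\frac12[\Phi(x,y,j)+\Phi(y,x,j')]$ and $R=q-(K+K')/4$, where $K'=x+y-j'$. The terms in $x-y$ cancel in $D$, so convexity gives $D\ge E(2q-2R)$. The choices $j=j'=0$, $x=\lceil K/2\rceil$ and $y=\lfloor K/2\rfloor$ attain every vertex.

\subsection{Proof of Corollary~\ref{cor:st}}
For $t=1/2$, the cheapest option with $\min(u,v)=j$ costs $(l-j)(\min(a,b)-j)$.

(i) Here $\min(a,b)=y$. With $K=x+y-j$, we have $y-j\ge(K-n)^+$ and
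\[
\frac{x^2+y^2}2+(l-j)(y-j)=\frac{K^2+j^2}2+(l-x)(y-j)\ge\frac{K^2}2+(l-n)(K-n)^+ .
\]
The right side is convex and increasing for $K\ge0$, and equality holds for $j=0$ and $x=\min(K,n)$. Conclude as in Corollary~\ref{cor:one}.

(ii) If $n\ge2m$, then $a\le b$ always. So an optimal profile can be taken with $v_i=\min(b,l_i)\ge u_i$. The cut-set bound at the source limits any strategy, per pair of slots, to
\[
\Ical_F+\log\det(I+\rho F^\dagger F+\rho H^\dagger H)+O(1)=2\Ical_F+\log\det(I+\rho S)+O(1).
\]
On the event constructed in the converse of Theorem~\ref{thm:st}, this is at most $\log\rho\int(2(q-x)+u)+O(1)$, which is the bound used there. If $m\ge2n$, then $b\le a$, and the same argument applies to the cut at the destination, whose value is $2\Ical_F+\log\det(I+\rho Q)+O(1)$.

\section{Proof of Proposition~\ref{prop:gain}}\label{app:gain}
It suffices to average over normalized Gaussian $\Theta_f$, since for each $\rho$ some choice does as well as the average. Put $B=(\rho^{-\delta}I+HH^\dagger)^{-1/2}$. The power constraint \eqref{eq:power} holds for $\delta\le1$.

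Let $\beta,\beta',\gamma$ be the exponents of $\tilde S$, $B\tilde SB$ and $\tilde Q$. Let $\zeta_1\le\zeta_2$ be those of $G^\dagger G$. Let $\delta_1\ge\delta_2$ be the numbers $\min(\delta,\eta)$, where $\eta$ runs over the exponents of $HH^\dagger$. By \eqref{eq:horn}, on $\Ecal$,
\[
\Omega\le(\bar\Omega+o(1))\log\rho,\qquad\bar\Omega=\sum_k(\delta_k-\zeta_k)^+\le2\delta .
\]
We write $\mathrm{cost}(\beta)$ and $\mathrm{rate}(\beta)$ for the profile defined by $\alpha,\beta,\gamma$, and similarly for $\beta'$.

Suppose the claim fails for some $\delta$. Argue as in Appendix~\ref{app:st}, with $\beta'$ in the bound on $J$. Along a sequence $\rho\to\infty$ there are outages in $\Ecal$ with $\Ccal+Z\le25/4+\delta/3$. Passing to a limit of all the exponents, we obtain
\begin{equation}\label{eq:lim}
\mathrm{cost}(\beta)+Z\le\frac{25}4+\frac\delta3,\qquad\mathrm{rate}(\beta')\le\frac14+\frac{\bar\Omega}2+\frac Z8 .
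\end{equation}
In this limit $\beta_k-\delta\le\beta_k'\le\beta_k$. Both profiles satisfy $u\le a$ and $v\le b$, the second because $BH$ is a contraction. Raising the $k$th exponent through $\tau$ increases the cost with slope $a(\tau)+3-2k\ge1$.

By Corollary~\ref{cor:st}(i), every profile has $\mathrm{cost}+7\,\mathrm{rate}\ge8$. Applying this to $\beta'$ and using \eqref{eq:lim} gives
\begin{equation}\label{eq:contra}
\mathrm{cost}(\beta)-\mathrm{cost}(\beta')+Z/8\le\delta/3+7\bar\Omega/2 .
\end{equation}

Now suppose the claim fails along a sequence $\delta\to0$, and pass to a subsequence on which all the exponents converge. By \eqref{eq:lim} and \eqref{eq:contra}, the limit has $Z=0$, rate $1/4$ and cost $25/4$. So it uses only points on the line $D+7R=8$. By the identity in the proof of Corollary~\ref{cor:st}(i), these have $x=2$, $y\in\{1,2\}$ and $j=j'=0$. Hence $\alpha=(1,3/4)$.

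On the intervals $(0,\frac14)$, $(\frac14,\frac34)$ and $(\frac34,1)$, the pair $(a,b)$ equals $(1,2)$, $(2,2)$ and $(2,1)$. The optimal $(u,v)$ is $(0,2)$ on the first interval, $(2,0)$ on the last, and either of these in the middle. By monotonicity, there is a $\tau^*\in[\frac14,\frac34]$ such that
\[
\beta_1=\beta_2=\tau^*,\qquad\gamma_1=\gamma_2=1-\tau^* .
\]
The levels $\mu_p$ are $0$ and $1/4$. So the limiting exponents of $HH^\dagger$ are $\tau^*$ and $\tau^*-\frac14$, and those of $G^\dagger G$ are $1-\tau^*$ and $\frac34-\tau^*$. For small $\delta$ in the subsequence, there are two cases.
\begin{itemize}
\item If $\tau^*\ge\frac12$, then $\delta_1=\delta_2=\delta$, so $\beta'_k=\beta_k-\delta$. Since $a=2$ near $\tau^*$, the cost difference is $(3+1)\delta$. Also $\zeta_2>\delta$, so $\bar\Omega\le\delta$. Then \eqref{eq:contra} gives $4\delta\le23\delta/6$.
\item If $\tau^*<\frac12$, then $\zeta_1>\delta$, so $\bar\Omega=0$. Taking determinants gives $\sum_k(\beta_k-\beta_k')=\delta_1+\delta_2\ge\delta$, so the cost difference is at least $\delta$. Then \eqref{eq:contra} gives $\delta\le\delta/3$.
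\end{itemize}
Both conclusions are false, which proves the proposition.

\end{document}
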